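# A short proof of the sub-leading estimate for the ECH spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristofaro-Gardiner and Savale proved that on any closed contact three-manifold, the ECH spectral invariant of a class of grading $j$ is $\sqrt{j\cdot\mathrm{vol}}+O(j^{2/5})$. We give a short proof that needs no heat kernel or eta invariant estimates. It also improves the error to $O(j^{1/4})$.

## 1. Introduction

Let $Y$ be a closed connected oriented three-manifold with a contact form $\lambda$, possibly degenerate. Put $\xi=\ker\lambda$ and $V=\int_Y\lambda\wedge d\lambda$. Fix $\Gamma\in H_1(Y)$ such that $c_1(\xi)+2\,\mathrm{PD}(\Gamma)$ is torsion. A nonzero homogeneous class $\sigma\in ECH(Y,\xi,\Gamma)$, with $\mathbb Z/2$ coefficients, has a rational grading $\mathrm{gr}^{\mathbb Q}(\sigma)$ and a spectral invariant $c_\sigma(Y,\lambda)$ [H1].

**Theorem.** *There are constants $C$ and $j_0$ such that every nonzero homogeneous class $\sigma$ with $j=\mathrm{gr}^{\mathbb Q}(\sigma)\ge j_0$ satisfies*
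$$\bigl|c_\sigma(Y,\lambda)-\sqrt{Vj}\bigr|\le C j^{1/4}.$$

**Previous results.** Cristofaro-Gardiner, Hutchings and Ramos [CHR] obtained the error $o(j^{1/2})$, Sun [Su] obtained $O(j^{125/252})$, and Cristofaro-Gardiner and Savale [CGS] obtained $O(j^{2/5})$. For the ECH capacities of smooth compact domains in $\mathbb R^4$, Hutchings [H2] proved $O(j^{1/4})$ and Edtmair [E] proved $O(1)$, both by symplectic packing. For general $(Y,\lambda)$, the exponent $2/5$ is the best I know of, and I know of no proof of it other than that of [CGS].

**What is new.** The Theorem contains the main theorem of [CGS], and its proof is simpler. The proof in [CGS] uses:

- estimates on higher derivatives of Seiberg–Witten solutions;
- parameter-dependent heat kernel expansions and the Bismut–Freed cancellation;
- an eta invariant formula for the grading;
- two further estimates of Taubes, on spectral flow and on the Chern–Simons functional;
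- a matching of two differential inequalities, one of them nonlinear.

We replace all of these by one estimate, Proposition 4, followed by Grönwall's inequality.

The idea behind the estimate is as follows. The spinor bundle has real rank four and $Y$ has dimension three, so the spinor of a solution can be pushed off zero with control. The resulting unit spinor identifies the Seiberg–Witten Hessian with a fixed massive Dirac operator plus a potential, and the squared $L^2$ norm of the potential is controlled by the energy. A Hilbert–Schmidt norm then bounds the spectral flow.

We take as given the same Floer-theoretic framework as [CGS]: Taubes's isomorphism and the min-max families recalled in §2. These are qualitative statements about one class at a time. Beyond them we use only the index theorem on $S^1\times Y$ and textbook analysis. No result of [CGS] is used.

**Borrowed ideas.** Following a min-max solution as the perturbation grows is Taubes's method [T1]. The function $w$ and the threshold $\rho$ in §6 come from [Su]. Computing spectral flow by a gauge transformation is in the spirit of Vafa and Witten [VW], and unit spinors label gradings in [KM, §28]. Lemma 2 uses a colouring argument as in [D], and Lemma 3 is a Birman–Schwinger argument.

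## 2. The standard framework

Until the last paragraph of §6, $\lambda$ is nondegenerate. A generic compatible complex structure $J$ on $\xi$ gives a metric with $|\lambda|=1$ and $*d\lambda=2\lambda$. Its total volume is $V/2$.

Let $S$ be the spinor bundle of $\mathfrak s_\xi+\mathrm{PD}(\Gamma)$. Clifford multiplication satisfies $\mathrm{cl}(\theta^1)\mathrm{cl}(\theta^2)\mathrm{cl}(\theta^3)=1$ for an oriented orthonormal coframe. Inner products, traces and dimensions are **real** unless stated otherwise.

Since $c_1(S)$ is torsion, we can fix a spin$^c$ connection $\nabla_0$ with flat determinant. For a real 1-form $a$, let $\nabla_a=\nabla_0+ia$, with curvature $R_a$ and Dirac operator $D_a$. For a spinor $\psi$, define a 1-form $q=q(\psi)$ by $\langle q,v\rangle=\langle\mathrm{cl}(v)\psi,i\psi\rangle$. Then $|q|=|\psi|^2$.

Fix a small generic coexact 1-form $\mu$, with $\|\mu\|_{C^3}\le1$. For $r\ge1$, Taubes's equations [T1, (2.5)] are
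$$*da=r\,(q(\psi)-\lambda)+*d\mu,\qquad D_a\psi=0.\tag{1}$$
A solution is *reducible* if $\psi\equiv0$. The Chern–Simons functional, energy and action of a solution are
$$cs=\int a\wedge da,\qquad E=-\int\lambda\wedge da,\qquad \mathcal F_r=\tfrac12(cs-rE)-\int\mu\wedge da .$$
Constants $C$, and those implied by $O(\cdot)$, are independent of $r$, of the solution and of $\sigma$.

### The Hessian

Identify $Q=\mathbb R\oplus T^*Y$ with the subalgebra bundle $\{\varphi+\mathrm{cl}(v)\}\subset\mathrm{End}(S)$. Its fibres are copies of the quaternions, and $|x\phi|=|x||\phi|$ for $x\in Q$ and $\phi\in S$. Left multiplication and the Levi-Civita connection $\nabla^Q$ give a Dirac operator on $Q$:
$$\mathcal D=\sum_k\mathrm{cl}(\theta^k)\nabla^Q_k,\qquad \mathcal D(\varphi,v)=(d^*v,\ d\varphi-*dv).$$
For a spinor $\phi$, define $M_\phi:Q\to S$ by $M_\phi x=x\phi$. For a Dirac operator $D$ on $S$, put
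$$H(D,\phi)=\begin{pmatrix}-\mathcal D& mM_\phi^*\\ mM_\phi& D\end{pmatrix},\qquad m=\sqrt{2r}.$$
The extended Hessian at $(a,\psi)$ is $H(D_a,\psi)$. This is the operator in [T1, (3.1)], with each of its three variables divided by $i$.

Write $\mathrm{sf}(P,P')$ for the spectral flow along the segment from $P$ to $P'$, counting the eigenvalue $0$ as positive. We use it only when $P'-P$ is a bundle endomorphism. It is additive and invariant under simultaneous conjugation. For a solution of (1), set
$$n=\mathrm{sf}\bigl(H(D_0,0),H(D_a,\psi)\bigr),\qquad h=\dim\ker H(D_a,\psi).$$

### Min-max families

Taubes's isomorphism [T2] identifies a nonzero class $\sigma$ of grading $j$ with a Seiberg–Witten Floer cohomology class. Min-max for this class gives a solution $\gamma_r$ of (1) for each $r\ge1$, with the following properties.

**(F1)** The function $f(r)=\mathcal F_r(\gamma_r)$ is continuous on $[1,\infty)$. If $\gamma_r$ is irreducible for all $r>\rho$, then $f$ is piecewise $C^1$ on $(\rho,\infty)$, with $f'(r)=-\frac12E(\gamma_r)$.

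**(F2)** $E(\gamma_r)\to2\pi c_\sigma(Y,\lambda)$ along a sequence $r\to\infty$.

**(F3)** $n(\gamma_r)-j\le h(\gamma_r)+C$. If $\gamma_r$ is irreducible, then $|n(\gamma_r)-j|\le h(\gamma_r)+C$.

Properties (F1) and (F2) are [Su, Property 2.3] together with [CHR, §§2.5–2.6]. Sun writes in terms of homology and notes in [Su, §2.3] that the same holds for cohomology.

Property (F3) restates the definition of the grading [CHR, §2.2]. An irreducible generator of the Floer complex has ECH grading $n+\kappa$, for a normalizing constant $\kappa$, and a reducible generator has at least this grading. Here $n$ is computed with an auxiliary perturbation of the equations. The solution $\gamma_r$ is a limit of generators of grading $j$ as that perturbation tends to zero [Su, §5], and passing to the limit changes $n$ by at most $h$.

## 3. Basic bounds

For a solution of (1), define a function $e\ge1$ and a number $\mathcal E\ge V/2$ by
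$$e^2=1+|\nabla_a\psi|^2+r|q-\lambda|^2,\qquad \mathcal E=\int_Y e^2 .$$
The next lemma is standard (compare [T1, §2]). We include the proof.

**Lemma 1.** *Every solution satisfies*
$$|\psi|\le C,\qquad e\le C\sqrt r,\qquad |da|+|R_a|\le C\sqrt r\,e,$$
$$\mathcal E=E+O(1),\qquad E\le \tfrac12rV+C .$$

*Proof.* The bound on $|da|+|R_a|$ is immediate from (1). Let $s$ be the scalar curvature and $\Delta=d^*d$. The Weitzenböck formula gives
$$\nabla_a^*\nabla_a\psi=\bigl(i\,\mathrm{cl}(*da)-\tfrac s4\bigr)\psi .\tag{2}$$
Pairing with $\psi$ and using (1), we get
$$\tfrac12\Delta|\psi|^2+|\nabla_a\psi|^2+r\langle q,q-\lambda\rangle=O(|\psi|^2).\tag{3}$$
Since $\langle q,q-\lambda\rangle\ge|\psi|^4-|\psi|^2$, the maximum principle gives $|\psi|\le C$.

By (1), $E=r\int\langle\lambda,\lambda-q\rangle+O(1)$. Adding the integral of (3) gives $\mathcal E=E+O(1)$. The integral of (3) also shows that $r\int\langle q,\lambda\rangle\ge-C$, so $E\le\frac12rV+C$.

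It remains to show that $|\nabla_a\psi|^2\le Cr$. By (1), $|R_a|\le Cr$ and $|\nabla R_a|\le Cr(1+|\nabla_a\psi|)$. Differentiating (2) and commuting derivatives therefore gives
$$\tfrac12\Delta|\nabla_a\psi|^2\le C_1r\,(1+|\nabla_a\psi|^2).$$
By (3), the function $p=|\nabla_a\psi|^2+2C_1r|\psi|^2$ satisfies $\frac12\Delta p\le-C_1r|\nabla_a\psi|^2+Cr^2$. At a maximum of $p$ this forces $|\nabla_a\psi|^2\le Cr$. Hence $p\le Cr$ everywhere. ∎

## 4. Pushing the spinor off zero

**Lemma 2.** *For every solution, reducible or not, there is a smooth spinor $u$ with $|u|\equiv1$ and*
$$|\nabla_au|+\sqrt r\,|\psi-u|\le Ce .$$

*Proof.* Let $\ell=\varepsilon r^{-1/2}$. By Lemma 1 we can fix a constant $\varepsilon>0$, small compared with the injectivity radius, such that $|\psi|$ varies by at most $\frac14$ over distance $2\ell$.

Take a maximal $\ell$-separated subset of $Z=\{|\psi|\le\frac12\}$. The balls $U_\alpha$ of radius $\ell$ about its points cover $Z$, and $|\psi|\le\frac34$ on the doubled balls $2U_\alpha$. Each doubled ball meets a bounded number of others. So we can colour the balls with $N$ colours, where $N$ is a constant, in such a way that doubled balls of the same colour are disjoint.

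Choose cutoffs $\chi_\alpha:Y\to[0,1]$ supported in $2U_\alpha$, equal to $1$ on $U_\alpha$, with $|d\chi_\alpha|\le C/\ell$. Trivialize $S$ over $2U_\alpha$ by radial $\nabla_a$-parallel transport. The connection form is then bounded by $C\ell\sup|R_a|\le C\sqrt r$. Consequently any spinor of the form
$$\phi=\psi+\sum_\alpha\chi_\alpha z_\alpha,\qquad z_\alpha\in\mathbb R^4,\quad |z_\alpha|\le1,$$
satisfies $|\nabla_a\phi|\le C\sqrt r$ and restricts to a $(C/\ell)$-Lipschitz map $U_\alpha\to\mathbb R^4$. For $0<\delta\le1$, the image $\phi(U_\alpha)$ is covered by $C\delta^{-3}$ balls of radius $\delta$. Its $\delta$-neighbourhood therefore has volume at most $C_2\delta$.

Put $\delta_0=\frac12$. Choose constants $0<\delta_k\le\delta_{k-1}/2$ such that $C_2\delta_k$ is less than the volume of a 4-ball of radius $\delta_{k-1}/2$. Starting from $\phi_0=\psi$, define
$$\phi_k=\phi_{k-1}+\sum_{\alpha\text{ of colour }k}\chi_\alpha z_\alpha ,$$
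where $|z_\alpha|\le\delta_{k-1}/2$ and $-z_\alpha$ lies outside the $\delta_k$-neighbourhood of $\phi_{k-1}(U_\alpha)$. Such $z_\alpha$ exist by the volume bound. By induction, $|\phi_k|\ge\delta_k$ on $Y\setminus Z$ and on every $U_\alpha$ of colour at most $k$. Thus $|\phi_N|\ge\delta_N$ everywhere, and $u=\phi_N/|\phi_N|$ satisfies $|\nabla_au|\le C\sqrt r$.

Finally, note that $e\ge\sqrt r\,\bigl|1-|\psi|^2\bigr|$. Where $|\psi|\le\frac34$, this gives $e\ge\frac7{16}\sqrt r$, and the claim follows. Where $|\psi|>\frac34$ we have $u=\psi/|\psi|$, so $|\nabla_au|\le\frac43|\nabla_a\psi|$ and $|\psi-u|\le\bigl|1-|\psi|^2\bigr|$. The claim follows there too. ∎

## 5. The grading estimate

We need two general facts about spectral flow: an exact formula and an upper bound.

### The index theorem

A *Clifford connection* on $S$ is an orthogonal connection for which Clifford multiplication is parallel. It need not be complex linear. Let $\nabla$ and $\nabla'=\nabla+b$ be Clifford connections, with curvatures $R,R'$ and Dirac operators $D,D'$. Let $\mathbf R$ be the curvature of $\nabla+tb$ on $[0,1]\times Y$, and put
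$$CS(\nabla,\nabla')=-\frac1{16\pi^2}\int_{[0,1]\times Y}\mathrm{tr}(\mathbf R\wedge\mathbf R)=-\frac1{16\pi^2}\int_Y\mathrm{tr}\Bigl(b\wedge\bigl(R+R'-\tfrac13b\wedge b\bigr)\Bigr).\tag{4}$$
By Stokes's theorem, $CS(\nabla,\nabla'')=CS(\nabla,\nabla')+CS(\nabla',\nabla'')$. Since $\mathrm{tr}(iR_0)=0$ and $\mathrm{tr}(i^2)=-4$, we have
$$CS(\nabla_0,\nabla_a)=\frac{cs}{4\pi^2}.\tag{5}$$

If $\nabla'$ is the conjugate of $\nabla$ by an orthogonal automorphism of $S$ that commutes with Clifford multiplication, then
$$\mathrm{sf}(D,D')=CS(\nabla,\nabla').\tag{6}$$
This is the Atiyah–Singer theorem. Indeed, choose a spin structure with spinor bundle $S_0$ and write $S\otimes_{\mathbb R}\mathbb C=S_0\otimes W$. Clifford connections induce unitary connections on $W$, and the automorphism glues $W$ to a bundle over $S^1\times Y$. The spectral flow is the index of the Dirac operator twisted by this bundle [APS, §7]. That index is $-\frac1{8\pi^2}\int\mathrm{tr}_{\mathbb C}(F_W\wedge F_W)$, and $\mathrm{tr}(\mathbf R\wedge\mathbf R)=2\,\mathrm{tr}_{\mathbb C}(F_W\wedge F_W)$. The orientation conventions are those of [KM].

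### Perturbing a massive Dirac operator

On $Q\oplus Q$, let
$$K_m=\begin{pmatrix}-\mathcal D&m\\ m&\mathcal D\end{pmatrix},\qquad\text{so that}\qquad K_m^2=\mathcal D^2+m^2 .$$

**Lemma 3.** *For $m\ge1$ and any symmetric bundle endomorphism $B$ of $Q\oplus Q$,*
$$|\mathrm{sf}(K_m,K_m+B)|+\dim\ker(K_m+B)\le\frac Cm\,\sup|B|^2\int_Y|B|^2 .$$

*Proof.* Write $K=K_m$, which is invertible. Each term on the left is at most $\nu=\sum_{0<t\le1}\dim\ker(K+tB)$. The operator $K$ maps $\ker(K+tB)$ injectively into the eigenspace of the compact operator $T=BK^{-1}$ with eigenvalue $-1/t$. So $T$ has at least $\nu$ eigenvalues of modulus at least $1$. Weyl's inequality between the fourth powers of eigenvalues and of singular values [Si, Ch. 1] gives
$$\nu\le\|TT^*\|_{HS}^2=\|BK^{-2}B\|_{HS}^2\le\sup|B|^2\,\|BK^{-2}\|_{HS}^2 .$$

For any section $x$ we have $\|x\|_{L^2}\le m^{-2}\|K^2x\|_{L^2}$ and, by ellipticity of $\mathcal D^2$, $\|x\|_{H^2}\le C\|K^2x\|_{L^2}$. The Sobolev interpolation inequality in dimension three gives
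$$\sup|x|\le C\|x\|_{L^2}^{1/4}\|x\|_{H^2}^{3/4}\le Cm^{-1/2}\|K^2x\|_{L^2}.$$
By duality, the integral kernel $G$ of $K^{-2}$ satisfies $\int|G(y,y')|^2dy'\le C/m$ for every $y$. Hence $\|BK^{-2}\|^2_{HS}\le\frac Cm\int|B|^2$. ∎

### The estimate

**Proposition 4.** *Every solution of (1) satisfies*
$$\Bigl|n-\frac{cs}{4\pi^2}\Bigr|+h\le C\sqrt r\;\mathcal E .$$

*Proof.* For any unit spinor $u$, the map $M_u:Q\to S$ is an isometry that commutes with Clifford multiplication. So $\nabla^u=M_u\nabla^QM_u^{-1}$ is a Clifford connection on $S$, with Dirac operator $D^u=M_u\mathcal DM_u^{-1}$. Its curvature is conjugate to that of $\nabla^Q$, and so is bounded independently of $u$. By the Leibniz rule,
$$(\nabla_a-\nabla^u)(xu)=x\,\nabla_au .$$

Now take $u$ from Lemma 2, so that $|\nabla_a-\nabla^u|\le Ce$. We compute $n$ along the path
$$H(D_0,0)\ \longrightarrow\ H(D^u,0)\ \longrightarrow\ H(D^u,u)\ \longrightarrow\ H(D_a,\psi).$$

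*First segment.* Fix a unit spinor $u_0$ independently of $r$ and of the solution. The connections $\nabla^{u_0}$ and $\nabla^u$ are conjugate by $M_uM_{u_0}^{-1}$. By (6), additivity and (5), the spectral flow is
$$\mathrm{sf}(D_0,D^u)=\mathrm{sf}(D_0,D^{u_0})+CS(\nabla^{u_0},\nabla^u)=O(1)+\frac{cs}{4\pi^2}+CS(\nabla_a,\nabla^u).$$
By (4) and Lemma 1,
$$|CS(\nabla_a,\nabla^u)|\le C\int e\,\bigl(\sqrt r\,e+1+e^2\bigr)\le C\sqrt r\;\mathcal E .$$

*Second segment.* Conjugation by $1\oplus M_u$ turns $H(D^u,tu)$ into $K_{tm}$, which is invertible for $t>0$. So the spectral flow has absolute value at most $\dim\ker K_0=2+2b_1(Y)$.

*Third segment.* The same conjugation turns this into the segment from $K_m$ to $K_m+B$, where
$$|B|\le C\bigl(|\nabla_a-\nabla^u|+\sqrt r\,|\psi-u|\bigr)\le Ce\le C\sqrt r .$$
By Lemma 3, both the absolute value of its spectral flow and $h$ are at most $Cr^{-1/2}\cdot r\cdot\mathcal E$.

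Add the three contributions. The $O(1)$ terms are absorbed because $\mathcal E\ge V/2$. ∎

## 6. Proof of the Theorem

Let $j$ be large. By (F3) and Proposition 4, the solution $\gamma_r$ satisfies
$$cs-4\pi^2j\le C\sqrt r\;\mathcal E\quad\text{always},\qquad |cs-4\pi^2j|\le C\sqrt r\;\mathcal E\quad\text{if it is irreducible}.\tag{7}$$
By Lemma 1, $\sqrt r\,\mathcal E\le Cr^{3/2}$.

**Step 1: the last reducible.** Hodge theory and Lemma 1 give $|cs|\le C\|da\|_{L^2}^2\le Cr^2$. So if $\gamma_r$ is irreducible, (7) gives $j\le Cr^2$.

If $\gamma_r$ is reducible, then $da=d\mu-\frac r2d\lambda$, and hence
$$cs=\tfrac14r^2V+O(r),\qquad f(r)=-\tfrac18r^2V+O(r).\tag{8}$$
In this case (7) gives $\frac14r^2V\le4\pi^2j+Cr^{3/2}$.

It follows that $\rho=\sup\{r:\gamma_r\text{ is reducible}\}$ exists and satisfies
$$C^{-1}\sqrt j\le\rho\le4\pi\sqrt{j/V}+Cj^{1/4}.\tag{9}$$
Define
$$w(r)=\frac{4\pi^2j-2f(r)}{r}.$$
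Since $f$ is continuous, the formula for $f$ in (8) holds at $r=\rho$. Thus $w(\rho)=4\pi^2j/\rho+\rho V/4+O(1)$. The arithmetic–geometric mean inequality and (9) give
$$2\pi\sqrt{Vj}-C\le w(\rho)\le C\sqrt j .\tag{10}$$

**Step 2: after $\rho$, the energy is almost constant.** Let $r>\rho$ and write $E=E(\gamma_r)$. By (F1) and the definition of $\mathcal F_r$,
$$w'=\frac{E-w}{r},\qquad r\,(w-E)=4\pi^2j-cs+2\int\mu\wedge da .$$
The first identity holds off a discrete set, and the second holds everywhere.

Since $|da|\le C\sqrt r\,e^2$, the second identity and (7) give $|w-E|\le Cr^{-1/2}\mathcal E$. By Lemma 1, $\mathcal E\le|w|+|w-E|+C$. For large $j$, (9) makes $Cr^{-1/2}\le\frac12$, so the term $|w-E|$ can be absorbed. We obtain
$$|w-E|\le Cr^{-1/2}(1+|w|),\qquad |w'|\le Cr^{-3/2}(1+|w|).$$
The function $r^{-3/2}$ is integrable at infinity. So Grönwall's inequality and (10) give $1+|w|\le C\sqrt j$ on $[\rho,\infty)$. Substituting this into both inequalities and integrating the second, we find
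$$|E(\gamma_r)-w(\rho)|\le C\sqrt j\,\rho^{-1/2}\le Cj^{1/4}\qquad\text{for all }r>\rho.\tag{11}$$

**Step 3: the two ends.** Let $r\downarrow\rho$ in (11), and use $E\le\frac12rV+C$ and (9). This gives $w(\rho)\le2\pi\sqrt{Vj}+Cj^{1/4}$. Together with (10),
$$w(\rho)=2\pi\sqrt{Vj}+O(j^{1/4}).$$
Now let $r\to\infty$ in (11). By (F2),
$$2\pi c_\sigma(Y,\lambda)=w(\rho)+O(j^{1/4})=2\pi\sqrt{Vj}+O(j^{1/4}).$$
This proves the Theorem for nondegenerate $\lambda$.

**Degenerate forms.** Choose nondegenerate contact forms $\lambda_k$ for $\xi$ converging to $\lambda$ in $C^\infty$, and generic $J_k$ converging in $C^\infty$. The metrics then converge smoothly. Keep the flat connection on $\det S$ and the spinor $u_0$ fixed.

The constants above depend only on bounds for finitely many derivatives of these data and of $\mu$, on the injectivity radius, on Sobolev and elliptic constants, and on the two numbers $\mathrm{sf}(D_0,D^{u_0})$ and $\kappa$. All of these are controlled uniformly in $k$. For the last two, note that they change by spectral flows along short paths of metrics, and these are bounded in terms of the kernels of the operators at the limiting metric.

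So $C$ and $j_0$ can be chosen independently of $k$. For each $\sigma$, the grading does not depend on $k$, while $c_\sigma(Y,\lambda_k)\to c_\sigma(Y,\lambda)$ and $\int\lambda_k\wedge d\lambda_k\to V$. The inequality therefore passes to the limit. ∎
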